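\documentclass{amsproc}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cz}{{\mathbb C}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Algebras of Toeplitz Type on Banach Spaces]{The Fredholm Property in Algebras\\ of Toeplitz Type on Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
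Let $L^\star$ be an algebra of abstract pseudodifferential operators, and let $T^\star$ consist of the operators $P_1AP_0$ acting between the ranges of two projections. Seiler proved that on Hilbert spaces the equivalence of ellipticity and the Fredholm property passes from $L^\star$ to $T^\star$, provided $L^\star$ is closed under adjoints. We give a necessary and sufficient condition that holds on Banach spaces and needs no adjoints. On $L_p$ we find the exact range of the theorem. If the resolvents of self-adjoint elements grow at most like $|\mathrm{Im}\,\lambda|^{-m}$ on $L_r$, $m\ge2$, then it holds for $(m-1)|1/p-1/2|\le|1/r-1/2|$, and it can fail for every other $p$. Without a growth condition it can fail for all $p\ne2$, even if $L^\star$ has the Fredholm property on every $L_p$. For algebras with stratified, localizable principal symbols it holds for all $1<p<\infty$. Applications concern $SG$-operators, the cone algebra, and Boutet de Monvel's algebra.
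\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A pseudodifferential calculus has the right notion of ellipticity if an operator has a parametrix in the calculus exactly when it is a Fredholm operator. In many problems, however, the natural spaces are ranges of pseudodifferential projections. Examples are boundary conditions of Atiyah--Patodi--Singer type and the Stokes operator on solenoidal vector fields. Schulze \cite{Schu} extended Boutet de Monvel's algebra \cite{Bout} so as to contain global projection conditions on the boundary.

Seiler \cite{Se12} treated such extensions in general. He starts from an abstract algebra $L^\star$ and forms the Toeplitz subalgebra $T^\star$ of all operators $P_1AP_0$ with projections $P_j\in L^\star$. His main theorem \cite[Theorem 3.7]{Se12} assumes that $L^\star$ acts on Hilbert spaces, is closed under adjoints, and has the \emph{Fredholm property}, i.e., its Fredholm elements are precisely those with a parametrix. The conclusion is that $T^\star$ has the Fredholm property, too.

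This approach has since been extended to parameter-dependent operators \cite{Se15}, \cite{Se24} and to complexes \cite{SS}, and it has been applied to bisingular operators \cite{BS}. A similar reduction is used in \cite{BNSS} for boundary problems with shifts. These abstract arguments rest on Hilbert space adjoints. For operators without projections, the necessity of ellipticity on $L_p$ has been proved for particular calculi; see \cite{ScSe} and \cite{LS}. The closest abstract results on Banach spaces that we know are those of Barnes \cite{Ba00}, \cite{Ba03} on symmetric Banach $*$-algebras. He passes from inverses of self-adjoint elements to arbitrary inverses if, for instance, the involution is continuous in the norm of the ambient algebra. This condition is in general not available on $L_p$.

One would like Seiler's theorem to hold on $L_p$ with no further hypothesis. In the present paper we show that this is false, and we determine what is true instead.
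\begin{itemize}
\item[(1)] \emph{Banach spaces, no adjoints} (Theorem \ref{thm:K}). Let $L^\star$ have the Fredholm property on some Banach spaces. A Fredholm operator $P_1AP_0$ is elliptic if, and only if, $T^\star$ contains some Fredholm operator in the opposite direction. Equivalently, $[P_0]-[P_1]$ is a torsion element of $K_0(L^0/L^{-\infty})$. This elementary criterion contains Seiler's theorem.
\item[(2)] \emph{The range of exponents} (Theorem \ref{thm:range}). Let $L^\star$ satisfy Seiler's hypotheses on $L_2$ and act on all $L_p$, $1<p<\infty$. Suppose that, for self-adjoint $D$, the essential norm of $(D-i\lambda)^{-1}$ on $L_r$ is $O(\lambda^{-m})$ as $\lambda\downarrow0$, where $m\ge2$. Then $T^\star$ has the Fredholm property on $L_p$ whenever
\begin{equation}\label{eq:range}
(m-1)\Big|\frac1p-\frac12\Big|\le\Big|\frac1r-\frac12\Big|.
\end{equation}
The Fredholm property of $L^\star$ on $L_p$ is part of the conclusion.
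\item[(3)] \emph{Sharpness} (Theorem \ref{thm:sharp}). Statement (2) is false for every triple $(m,r,p)$ violating \eqref{eq:range}, even if $L^\star$ has the Fredholm property on every $L_q$. If no growth condition is imposed, a single algebra gives counterexamples for all $p\ne2$.
\item[(4)] \emph{Principal symbols} (Theorem \ref{thm:strat}). No growth condition is needed if ellipticity is described by a hierarchy of principal symbols that can be localized. This holds on general Banach spaces.
\end{itemize}

The set-up is described in Section \ref{sec:2}, and the positive results are proved in Section \ref{sec:3}. The counterexamples of Section \ref{sec:4} are abstract algebras built from an operator on a tree; they are not calculi on a manifold. In Section \ref{sec:5} we apply (4) to the three calculi considered in \cite{Se12}. Their Toeplitz subalgebras have the Fredholm property and are spectrally invariant for all $1<p<\infty$. The only fact about these calculi needed for $p\neq2$ is the continuity of their operators.

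\section{The general set-up}\label{sec:2}

\subsection{Algebras and their realizations}

We follow \cite[Section 2]{Se12}, but only the orders $0$ and $-\infty$ will matter. Thus $L^\star$ consists of a set of data $g$ and complex vector spaces $L^0(g_0,g_1)$, with an associative bilinear composition and identities $1\in L^0(g,g)$. An \emph{ideal} is a family of subspaces that is stable under composition from both sides. One ideal $L^{-\infty}$, of \emph{smoothing} operators, is distinguished. An element is \emph{elliptic} if it has an inverse modulo $L^{-\infty}$, called a \emph{parametrix}.

We assume that direct sums of data exist, the operators between them being the block matrices. This is not among the axioms of \cite{Se12}, but it holds in the examples given there. We need it only in Theorem \ref{thm:K}(c) and in Section \ref{sec:3.2}.

\begin{definition}
A \emph{realization} $X$ of $L^\star$ consists of Banach spaces $X(g)$ and a linear, multiplicative, unital action of the elements of $L^0(g_0,g_1)$ as bounded operators $X(g_0)\to X(g_1)$, such that smoothing operators are compact. We say that $L^\star$ has the \emph{Fredholm property on $X$} if every element acting as a Fredholm operator is elliptic.
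\end{definition}

We write $\|A\|_\ess$ for the distance of $A$ from the compact operators. If $A$ is elliptic, $A^{-1}$ inside an essential norm stands for any parametrix.

\begin{definition}
$L^\star$ is \emph{of Hilbert type} if it has an involution $A\mapsto A^*$ preserving $L^{-\infty}$, and a realization $H$ on Hilbert spaces on which it has the Fredholm property and $A^*$ acts as the adjoint of $A$. Such an algebra has the \emph{weak Fredholm property} on a realization $X$ if every self-adjoint element that is Fredholm on $X$ is elliptic.
\end{definition}

The first notion collects the hypotheses of Seiler's theorem. The second is the analogue of Barnes' $*$-inverse closedness \cite{Ba00}. In an algebra of Hilbert type, $D-\mu$ is elliptic for $D=D^*$ and $\mu\notin\rz$, and $\sum_iA_i^*A_i-\mu$ is elliptic for $\mu\notin[0,\infty)$.

\subsection{Toeplitz subalgebras}

For projections $P_j=P_j^2\in L^0(g_j,g_j)$ put
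$$T^0(P_0,P_1)=P_1\,L^0(g_0,g_1)\,P_0,$$
and let $T^\star$ be the collection of these spaces. An \emph{inverse of $A\in T^0(P_0,P_1)$ modulo an ideal $I$} is a $B\in T^0(P_1,P_0)$ such that $BA-P_0$ and $AB-P_1$ belong to $I$. It exists as soon as a left and a right inverse exist. We call $A$ \emph{elliptic} if it has an inverse modulo $L^{-\infty}$.

We call $A$ Fredholm (or bijective) \emph{on $X$} if $A:P_0X(g_0)\to P_1X(g_1)$ has this property. By Atkinson's theorem, for Fredholm $A$ there is a bounded $S:X(g_1)\to X(g_0)$ such that
\begin{equation}\label{eq:atk}
SA-P_0\quad\text{and}\quad AS-P_1\quad\text{are compact.}
\end{equation}
Elliptic elements are Fredholm on every realization. If the converse holds on $X$, we say that $T^\star$ has the \emph{Fredholm property on $X$}.

The following device is taken from the proof of \cite[Theorem 3.7]{Se12}. For $L^\star$ of Hilbert type and $A\in T^0(P_0,P_1)$ set
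$$\Delta_0=A^*A+(1-P_0)^*(1-P_0),\qquad \Delta_1=AA^*+(1-P_1)(1-P_1)^*.$$

\begin{lemma}\label{lem:delta}
If $\Delta_0$ and $\Delta_1$ are invertible modulo an ideal $I$, then so is $A$.
\end{lemma}
\begin{proof}
Let $G_j$ be inverse to $\Delta_j$ modulo $I$. Since $\Delta_0P_0=A^*A$ and $P_1\Delta_1=AA^*$, a left inverse of $A$ is $P_0G_0A^*P_1$ and a right inverse is $P_0A^*G_1P_1$.
\end{proof}

\subsection{$L_p$-scales}

\begin{definition}
An \emph{$L_p$-scale} for an algebra of Hilbert type is a family of realizations $X_p$, $1<p<\infty$, with $X_2=H$, such that for each $g$, up to equivalence of norms:
\begin{itemize}
\item[(1)] The spaces $X_p(g)$ are compatible and have a common dense subspace, the operators act consistently on them, and $[X_{p_0}(g),X_{p_1}(g)]_\theta=X_p(g)$ for $1/p=(1-\theta)/p_0+\theta/p_1$.
\item[(2)] The inner product of $H(g)$ identifies $X_{p'}(g)$ with the antidual of $X_p(g)$.
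\item[(3)] There is a net of finite rank operators $E_\alpha$, acting consistently, that is bounded and converges strongly to $1$ on each $X_p(g)$.
\end{itemize}
\end{definition}

The spaces $L_p(\Omega)$ over a $\sigma$-finite measure space have these properties, with averaging operators in (3). So do the Besov spaces $B^{1/2-1/p}_{pp}$ on a closed manifold, with smooth spectral cut-offs of a Laplacian. We write $\|\cdot\|_{\ess,p}$ for the essential norm on $X_p$.

\begin{lemma}\label{lem:scale}
On an $L_p$-scale the following is true.
\begin{itemize}
\item[(a)] With $p$ as in $(1)$, $\|A\|_{\ess,p}\le C\|A\|_{\ess,p_0}^{1-\theta}\|A\|_{\ess,p_1}^\theta$, where $C$ is independent of $A\in L^0(g_0,g_1)$. In particular, if $A$ is compact on $X_2$ then it is compact on every $X_p$.
\item[(b)] $L^\star$ has the weak Fredholm property on every $X_p$.
\end{itemize}
\end{lemma}
\begin{proof}
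(a) For compact $R$ we have $\|(1-E_\alpha)R\|\to0$. Hence the norms of $(1-E_\alpha)A$ on $X_{p_j}$ have upper limit at most $C\|A\|_{\ess,p_j}$. Now interpolate, and use that $E_\alpha A$ has finite rank.

(b) Let $D=D^*$ be Fredholm on $X_p$, hence also on $X_{p'}$. The parametrices $R_\lambda$ of $D-i\lambda$ stay bounded in both essential norms as $\lambda\downarrow0$. By (a), $\|R_\lambda\|_{\ess,2}$ stays bounded. Modulo smoothing operators, $DR_\lambda$ and $R_\lambda D$ equal $1+i\lambda R_\lambda$, which is Fredholm on $H$ for small $\lambda$. Thus $D$ is Fredholm on $H$, and therefore elliptic.
\end{proof}

The proof of (a) uses only (1) and (3). So compactness of the smoothing operators has to be checked only for $p=2$.

\section{Ellipticity in Toeplitz subalgebras}\label{sec:3}

\subsection{The Fredholm property without adjoints}

Call two projections equivalent if $T^0(P_0,P_1)$ contains an elliptic element. The equivalence classes form an abelian semigroup under direct sum. Its Grothendieck group is $K_0(L^0/L^{-\infty})$.

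\begin{theorem}\label{thm:K}
Let $L^\star$ have the Fredholm property on $X$, and let $A\in T^0(P_0,P_1)$ be Fredholm on $X$. Then the following statements are equivalent:
\begin{itemize}
\item[(a)] $A$ is elliptic.
\item[(b)] Some element of $T^0(P_1,P_0)$ is Fredholm on $X$.
\item[(c)] $[P_0]-[P_1]$ has finite order in $K_0(L^0/L^{-\infty})$.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (a) implies (b) and (c). Let $B\in T^0(P_1,P_0)$ be Fredholm. Then $BA+1-P_0$ is Fredholm on $X(g_0)$, so it has a parametrix $G$. Multiplying $G(BA+1-P_0)-1$ by $P_0$ from both sides shows that $P_0GB$ is a left parametrix of $A$. In the same way $AB+1-P_1$ yields a right parametrix. Thus (b) implies (a).

If (c) holds, there are $k\ge1$, a projection $Q$, and an elliptic element of $T^0(P_1^{\oplus k}\oplus Q,P_0^{\oplus k}\oplus Q)$. By the implication just proved, $A^{\oplus k}\oplus Q$ is elliptic. The upper left entry of its parametrix is a parametrix of $A$.
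\end{proof}

\begin{remark}
Let $L^\star$ in Theorem \ref{thm:K} be of Hilbert type, and put $U_j=P_j+P_j^*-1$. Then
$$U_j^2=1+(P_j-P_j^*)^*(P_j-P_j^*),\qquad U_jP_j=P_j^*U_j,\qquad U_jP_j^*=P_jU_j.$$
So $U_j$ is elliptic, and $U_0A^*U_1\in T^0(P_1,P_0)$ is Fredholm whenever $A^*\in T^0(P_1^*,P_0^*)$ is. Hence $A$ is elliptic if, and only if, both $A$ and $A^*$ are Fredholm on $X$. For $X=H$ the second condition follows from the first by duality, and we recover \cite[Theorem 3.7]{Se12}.
\end{remark}

\begin{example}
Let $L^0$ consist of the matrices over the algebra of upper triangular complex $2\times2$-matrices, acting on sums of copies of $\ell^2\oplus\ell^2$, and let $L^{-\infty}=0$. This algebra has the Fredholm property. The matrix unit $e_{12}\in T^0(e_{22},e_{11})$ is bijective, but $T^0(e_{11},e_{22})=0$. So without adjoints, condition (b) is not automatic even on Hilbert spaces.
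\end{example}

\subsection{Growth of resolvents}\label{sec:3.2}

For the rest of this section $L^\star$ is of Hilbert type.

\begin{definition}
$L^\star$ has \emph{growth order $m$} on $X$ if $\|(D-i\lambda)^{-1}\|_\ess=O(\lambda^{-m})$ as $\lambda\downarrow0$, for every self-adjoint $D$. The constant may depend on $D$.
\end{definition}

On $H$ the growth order is $1$. The next result shows that anything below $2$ is enough.

\begin{proposition}\label{prop:growth}
Let $L^\star$ have the weak Fredholm property on $X$, and suppose that $\liminf_{\lambda\downarrow0}\lambda^2\|(D-i\lambda)^{-1}\|_\ess=0$ for every self-adjoint $D$. Then $T^\star$ has the Fredholm property on $X$.
\end{proposition}
\begin{proof}
Let $A\in T^0(P_0,P_1)$ be Fredholm and set
$$A_0=\begin{pmatrix}A\\1-P_0\end{pmatrix},\qquad D=\begin{pmatrix}0&A_0^*\\A_0&0\end{pmatrix}.$$
Then $A_0^*A_0=\Delta_0$. Modulo smoothing operators, $(D-i\lambda)^{-1}=(D+i\lambda)(D^2+\lambda^2)^{-1}$ has the lower left entry $A_0(\Delta_0+\lambda^2)^{-1}$. By \eqref{eq:atk}, $A_0$ is left invertible modulo compact operators. Therefore
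$$\|(\Delta_0+\lambda^2)^{-1}\|_\ess\le C\|(D-i\lambda)^{-1}\|_\ess,$$
and $\|\lambda^2(\Delta_0+\lambda^2)^{-1}\|_\ess<1$ for some $\lambda>0$. A Neumann series shows that $\Delta_0$ is Fredholm on $X$. Being self-adjoint, it is elliptic.

The row $A_1=(A,\;1-P_1)$ is right invertible modulo compact operators, and $A_1A_1^*=\Delta_1$. If $D$ is formed with $A_1$, the lower left entry of its resolvent is $(\Delta_1+\lambda^2)^{-1}A_1$. So $\Delta_1$ is elliptic by the same argument, and Lemma \ref{lem:delta} applies.
\end{proof}

We shall use the stability theorem of Shneiberg type in \cite[Theorem 2.9]{KM}: for an operator between two Banach couples, the set of $\theta\in(0,1)$ for which it is Fredholm between the complex interpolation spaces is open.

\begin{theorem}\label{thm:range}
Let $(X_p)$ be an $L_p$-scale, and let $L^\star$ have growth order $m\ge2$ on $X_r$. Then $T^\star$ has the Fredholm property on $X_p$ for every $p$ satisfying \eqref{eq:range}.
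\end{theorem}
\begin{proof}
For $p=2$ apply Proposition \ref{prop:growth}. Let $p\ne2$. By duality, applied to $-D$, the algebra has growth order $m$ on $X_{r'}$ as well. We may thus assume that $p$ and $r$ lie on the same side of $2$.

Let $A\in T^0(P_0,P_1)$ be Fredholm on $X_p$. The spaces $P_jX_q(g_j)$ are retracts of an interpolation scale, so they form an interpolation scale. Hence $A$ is Fredholm on $X_q$ for some $q$ strictly between $2$ and $p$. Write $1/q=(1-\theta)/2+\theta/r$. Then $0<\theta<1/(m-1)$, and Lemma \ref{lem:scale}(a) gives
$$\|(D-i\lambda)^{-1}\|_{\ess,q}=O\big(\lambda^{-1-\theta(m-1)}\big)=o(\lambda^{-2})$$
for every self-adjoint $D$. By Lemma \ref{lem:scale}(b) and Proposition \ref{prop:growth}, $A$ is elliptic.
\end{proof}

\subsection{Ellipticity and principal symbols}

Now let $L^\star$ also be a \emph{$\sigma$-algebra}, cf.\ \cite[Section 3.4]{Se12}. This means that each $A\in L^0(g_0,g_1)$ has symbols $\sigma_1(A),\dots,\sigma_n(A)$, where $\sigma_\ell(A)$ is a norm continuous morphism between Hilbert bundles $E_\ell(g_0)$, $E_\ell(g_1)$ over a space $Y_\ell$. The maps $\sigma_\ell$ are linear, unital and multiplicative, they respect adjoints, and they vanish on $L^{-\infty}$. Moreover, $A$ is elliptic if, and only if, all $\sigma_\ell(A)(y)$ are bijective. We define the ideals
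$$I_0=L^0,\qquad I_\ell=\{A\mid\sigma_1(A)=0,\dots,\sigma_\ell(A)=0\}.$$

\begin{definition}\label{def:strat}
$L^\star$ is \emph{stratified} if the following holds for $\ell=1,\dots,n$.
\begin{itemize}
\item[(S1)] If $\sigma_1(A),\dots,\sigma_\ell(A)$ are fibrewise bijective, $A$ is invertible modulo $I_\ell$.
\item[(S2)] There are a datum $g^\ell$ and a self-adjoint $e_\ell\in I_{\ell-1}(g^\ell,g^\ell)$ such that $\sigma_\ell(e_\ell)(y)$ has rank one for all $y\in Y_\ell$. The ideal $J_\ell$ of all finite sums $\sum_ix_ie_\ell x_i'$ with $x_i,x_i'\in L^0$ is dense in $I_{\ell-1}$ with respect to $\sup_y\|\sigma_\ell(\cdot)(y)\|$.
\end{itemize}
A realization $X$ is then called \emph{localizable} if, for each $\ell$ and each $y$ in a dense subset of $Y_\ell$, there are self-adjoint $\omega_k\in L^0(g^\ell,g^\ell)$, $k\in\nz$, with
$$\sigma_\ell(\omega_k)(y)=1,\qquad \sup_k\|\omega_k\|_\ess<\infty,\qquad \|R\omega_k\|_\ess+\|\omega_kR^*\|_\ess\longrightarrow0$$
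for all $g$ and all $R\in I_\ell(g^\ell,g)$.
\end{definition}

In the examples of Section \ref{sec:5}, $\omega_k$ will be the identity or a cut-off function independent of $k$.

\begin{theorem}\label{thm:strat}
Let $L^\star$ be stratified, and let $X$ be a localizable realization on which $L^\star$ has the weak Fredholm property. Then $T^\star$ has the Fredholm property on $X$.
\end{theorem}

For the proof fix $\ell$, and write $e=e_\ell$ and $\calC=eL^0(g^\ell,g^\ell)e$. Let $\pi_y$ be the orthogonal projection onto the range of $\sigma_\ell(e)(y)$. For $c\in\calC$ we have $\sigma_\ell(c)(y)=\chi_y(c)\pi_y$, where $\chi_y$ is a $*$-character of $\calC$ and $\chi_y(c)$ is continuous in $y$. Since $\calC\subset I_{\ell-1}$, the algebra $\calC$ is commutative modulo $I_\ell$.

\begin{lemma}\label{lem:char}
Under the assumptions of Theorem \ref{thm:strat}, let $c_0,\dots,c_M\in\calC$ and $R\in I_\ell$ satisfy
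\begin{equation}\label{eq:dom}
\|c_0z\|_\ess\le C\Big(\sum_{i=1}^M\|c_iz\|_\ess+\|Rz\|_\ess\Big)\qquad\text{for all }z\in L^0(g^\ell,g^\ell).
\end{equation}
Then $|\chi_y(c_0)|\le C\sum_{i=1}^M|\chi_y(c_i)|$ for all $y\in Y_\ell$.
\end{lemma}
\begin{proof}
By continuity we may assume that $y$ admits a sequence $(\omega_k)$ as in Definition \ref{def:strat}. The seminorm $|z|=\limsup_k\|z\omega_k\|_\ess$ vanishes on $\calC\cap I_\ell$. Hence $\cz1+\calC$ acts from the left, by commuting bounded operators, on the Hausdorff completion $Z$ of $(\calC,|\cdot|)$. Elliptic elements act as operators that are bounded below.

Let $s_j$ run through the real and imaginary parts of the elements $c_i-\chi_y(c_i)$, $0\le i\le M$, and put $c=\sum_js_j^2$. On $Z$, the approximate eigenvalues of each $s_j$ are real, and those of $c$ lie in $[0,\infty)$. The boundary of the spectrum consists of approximate eigenvalues. So the spectrum of $c$ lies in $[0,\infty)$ and consists of approximate eigenvalues.

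Suppose that $c$ is invertible on $Z$. For small $\eps>0$ we then have $|(1-\eps c)^Ne^2|\to0$ as $N\to\infty$. So the self-adjoint operator
$$\omega_ke^2(1-\eps c)^Ne^2\omega_k$$
has arbitrarily small essential norm for suitable $N$ and $k$. But its $\ell$-th symbol at $y$ is $\mu\pi_y$ with $\mu=\chi_y(e^2)^2>0$. By the weak Fredholm property, $\mu$ belongs to its essential spectrum. This contradiction shows that $0$ is an approximate eigenvalue of $c$.

By \cite{CD}, the joint approximate point spectrum of finitely many commuting Banach space operators obeys the spectral mapping theorem for polynomials. Thus $(s_j)$ has a joint approximate eigenvalue $(\mu_j)$ with $\sum_j\mu_j^2=0$. The $\mu_j$ are real, so they vanish. We obtain $z_N\in\calC$ with $|z_N|=1$ and $|(c_i-\chi_y(c_i))z_N|\to0$ for all $i$. Insert $z=z_N\omega_k$ in \eqref{eq:dom}, note that $Rz_N\in I_\ell$, and let first $k$ and then $N$ tend to infinity.
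\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strat}]
Let $A\in T^0(P_0,P_1)$ be Fredholm on $X$. We show by induction on $\ell$ that the restricted symbols
\begin{equation}\label{eq:restr}
\sigma_\ell(A)(y):\operatorname{im}\sigma_\ell(P_0)(y)\longrightarrow\operatorname{im}\sigma_\ell(P_1)(y),\qquad y\in Y_\ell,
\end{equation}
are bijective. If \eqref{eq:restr} is bijective, then $\sigma_\ell(\Delta_0)(y)$ and $\sigma_\ell(\Delta_1)(y)$ are strictly positive. So the theorem will follow from Lemma \ref{lem:delta}.

By the induction hypothesis, (S1) and Lemma \ref{lem:delta}, $A$ has an inverse $B'$ modulo $I_{\ell-1}$; for $\ell=1$ take $B'=0$. Put $R'=P_1-AB'$. By (S2) there is an $F\in J_\ell$ with $\sup_y\|\sigma_\ell(R'-F)(y)\|<1$. By (S1), $1-R'+F$ is invertible modulo $I_\ell$. Since $AB'=P_1(1-R')$, it follows that $A$ is right invertible modulo $J_\ell+I_\ell$. Left invertibility is proved in the same way. Let $B$ be an inverse of $A$ modulo $J_\ell+I_\ell$. The $\ell$-th symbols of elements of this ideal have finite rank, so \eqref{eq:restr} is a Fredholm operator.

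Let $v$ lie in the kernel of \eqref{eq:restr}, and let $v_y$ be a unit vector in $\operatorname{im}\pi_y$. Since $v=\sigma_\ell(P_0-BA)(y)v$ and $P_0-BA\in J_\ell+I_\ell$, there is a $w\in L^0(g^\ell,g_0)e$ with $\sigma_\ell(w)(y)v_y=v$. Put $w'=(P_0-BA)w$. Then $w'=P_0w'$ and $\sigma_\ell(w')(y)v_y=v$. Writing $P_1-AB=\sum_{i=1}^Mx_iex_i'$ modulo $I_\ell$, we find
$$Aw'=(P_1-AB)Aw=\sum_{i=1}^Mx_ic_i+R,\qquad c_i=ex_i'Aw\in\calC,\quad R\in I_\ell.$$
Here $\chi_y(c_i)=0$, because $\sigma_\ell(A)(y)v=0$. The element $c_0=(w')^*w'\in\calC$ has $\chi_y(c_0)=\|v\|^2$. By \eqref{eq:atk},
$$\|c_0z\|_\ess\le C\|w'z\|_\ess\le C'\|Aw'z\|_\ess$$
for all $z$. So an estimate of the form \eqref{eq:dom} holds, and Lemma \ref{lem:char} gives $v=0$.

Finally, let each $G\in L^0$ act on the antiduals of the spaces $X(g)$ as the Banach space adjoint of $G^*$. This realization satisfies the same assumptions as $X$, and $A^*\in T^0(P_1^*,P_0^*)$ is Fredholm on it. Also, $B^*$ is inverse to $A^*$ modulo $J_\ell+I_\ell$. The preceding paragraph shows that $\sigma_\ell(A)(y)^*$ is injective on $\operatorname{im}\sigma_\ell(P_1)(y)^*$. Hence \eqref{eq:restr} has dense range, and so it is bijective.
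\end{proof}

\section{Sharpness of the range of exponents}\label{sec:4}

The algebras of this section act on the $L_p$-scale of the spaces $L_q(\Omega)^n$, $1<q<\infty$, where $\Omega$ is a bounded interval. They have $L^{-\infty}=0$.

\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[(a)] Let $m\ge2$ and $1<p,r<\infty$ violate \eqref{eq:range}. There is an algebra $L^\star$ of Hilbert type, with the Fredholm property on every $L_q$ and with growth order $m$ on $L_r$, such that $T^\star$ contains a non-elliptic operator that is bijective on $L_p$.
\item[(b)] There is an algebra $L^\star$ of Hilbert type, with the Fredholm property on every $L_q$, such that $T^\star$ has the Fredholm property on $L_p$ only for $p=2$.
\end{itemize}
\end{theorem}

We shall construct a non-invertible positive operator $h$ whose square root dominates $1-u$, where $u$ is a strict contraction in a weighted norm. The difficulty is to keep the spectrum of $h$ real in the weighted norms. This is achieved by side branches of a tree, which absorb solutions of $hx=\lambda x$ for $\lambda\neq0$. Placing small coefficients along residue classes is an idea from Kakutani's weighted shift, see \cite{Ha}. The treatment of small divisors is inspired by the limit-periodic potentials in \cite{Po}.

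\subsection{An operator on a tree}

Fix an integer power $\beta\le2^{-16}$ of $2$, and put $K=200^2$ and $\kappa=\beta/(2K)$. For $n\in\nz_0$ with binary expansion $n=\sum_{i\ge0}n_i2^i$ let
$$\gamma(n)=1+\frac12\sum_in_i4^{-i}\in\Big[1,\frac53\Big],\qquad\phi(n)=\sum_in_i2^{-i-1},\qquad b(n)=\big\lceil\phi(n+1)^{-2}\big\rceil.$$
We define a rooted tree in which every vertex $v$ has a height $|v|$ and a \emph{lifetime} $\rho(v)$. The root $o$ has $|o|=0$ and $\rho(o)=\infty$. A vertex of lifetime $0$ is a leaf. Every other vertex $v$ has a \emph{main child} $v0$ and a \emph{side child} $v1$, both of height $|v|+1$, with
$$\rho(v0)=\rho(v)-1,\qquad\rho(v1)=\min\big(\rho(v)-1,\,b(|v|)\big).$$
Two vertices are \emph{twins} if they are equal or have the same parent. The vertices carry the \emph{labels}
$$d(o)=\gamma(0),\qquad d(v0)=\gamma(2|v|+1)\,\beta^{2\rho(v1)},\qquad d(v1)=\gamma(2|v|+2).$$
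We call the argument of $\gamma$ the \emph{index} of the label. Let $\Sigma\subset[0,2]$ be the closure of the set of labels. Since $b$ is unbounded and the main descendants of the root have infinite lifetime, $0\in\Sigma$.

Let $\ell^2_s$ be the space of functions on the tree with $\|x\|_s^2=\sum_v\beta^{-2s|v|}|x(v)|^2<\infty$. For non-leaves $v$ we set
\begin{align*}
(hx)(v0)&=d(v0)\big(x(v0)-\kappa x(v)\big),\\
(hx)(v1)&=d(v1)\big(x(v0)+x(v1)-\kappa x(v)\big),\\
(ux)(v)&=\kappa^{-1}\big(x(v0)+x(v1)\big).
\end{align*}
In addition $(hx)(o)=d(o)x(o)$, and $ux=0$ on the leaves. Both operators are bounded on every $\ell^2_s$, and
\begin{equation}\label{eq:u}
\|u\|_{\ell^2_s\to\ell^2_s}\le\sqrt2\,\kappa^{-1}\beta^s\le3K\beta^{s-1}.
\end{equation}

Let $\lambda\ne0$ differ from $d(v0)$ and $d(v1)$. The equation $hx=\lambda x$ holds at $v0$ and $v1$ if, and only if, $x(vi)=\tau(vi)x(v)$ for $i=0,1$, where
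$$\tau(v0)=\frac{\kappa\,d(v0)}{d(v0)-\lambda},\qquad\tau(v1)=\frac{-\kappa\,\lambda\,d(v1)}{(d(v0)-\lambda)(d(v1)-\lambda)}.$$
We also set
$$\psi(v0)=\frac{d(v0)}{d(v0)+|\lambda|},\qquad\psi(v1)=\frac{|\lambda|}{d(v0)+|\lambda|};$$
both numbers are at most $1$. In the next two lemmas $w=v_0,v_1,\dots,v_k=z$ is a path with $k\ge0$ in which $v_{j+1}$ is a child of $v_j$. We put $\tau(w,z)=\prod_{j=1}^k\tau(v_j)$ and $\psi(w,z)=\prod_{j=1}^k\psi(v_j)$.

\begin{lemma}\label{lem:div}
We have $|\tau(w,z)|\le C_\lambda(\beta/2)^k\psi(w,z)$. Here $C_\lambda=1+4/\dist(\lambda,\Sigma)$ if $\lambda\notin\Sigma$, and $C_\lambda=200$ if $\lambda$ is the label of a twin of $w$.
\end{lemma}
\begin{proof}
Let $Q(d,\lambda)=(d+|\lambda|)/|d-\lambda|$. Then $1\le Q(d,\lambda)\le1+2d/|d-\lambda|$ and
$$|\tau(vi)|\le\kappa\,Q(d(v0),\lambda)\,Q(d(v1),\lambda)\,\psi(vi).$$
Let $\nu$ denote the $2$-adic valuation. For $n\ne n'$ the first differing binary digit has position $\nu(n-n')$, so $|\gamma(n)-\gamma(n')|\ge\frac134^{-\nu(n-n')}$. A label of index $n$ is $\gamma(n)$ times an integer power of $4$. For labels $d,d'$ with indices $n\ne n'$ it follows that
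$$Q(d,d')\le10\cdot4^{\nu(n-n')}.$$
Indeed, this is immediate if the powers of $4$ agree. Otherwise one label is more than twice the other, and $Q\le3$.

Let $d_1,\dots,d_M$ be labels with consecutive indices, and let $d_i$ be one that is nearest to $\lambda$. For $j\ne i$ we have $|d_j-d_i|\le2|d_j-\lambda|$, hence $Q(d_j,\lambda)\le5Q(d_j,d_i)$. Since $\nu(l!)\le l$, we have $\sum_{j\ne i}\nu(j-i)\le M-1$. Therefore
$$\prod_{j\ne i}Q(d_j,\lambda)\le200^{M-1}.$$
The $2k$ labels $d(v_j0),d(v_j1)$, $0\le j<k$, have consecutive indices. If $\lambda\notin\Sigma$, the omitted factor is at most $C_\lambda$. In the second case we put the labels of the twins of $w$ in front of the list. Then $M\le2k+2$, and the omitted label is $\lambda$ itself. In both cases the claim follows from $K\kappa=\beta/2$.
\end{proof}

\begin{lemma}\label{lem:decay}
\begin{itemize}
\item[(a)] For every $N\in\nz$ there is a $C_N$ such that, for all paths and all $\lambda\ne0$,
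$$\psi(w,z)\le C_N\,2^k\beta^{2Nk}\big(1+|\lambda|^{-1}\big)^{N+3}.$$
\item[(b)] If $z$ is a leaf and $\lambda$ is the label of a twin of $w$, then $\psi(w,z)\le\lambda^{1/2}\beta^{-k}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Put $\eta=1/N$. For large $a$, the numbers $\xi\in(0,1)$ with $(1+\eta)a\le\xi^{-2}\le(1+2\eta)a-1$ form an interval of length at least $c_\eta a^{-1/2}$. It contains a half-open dyadic interval of length $1/s$ with $s=O(a^{1/2})$. The integers $n$ for which $\phi(n+1)$ lies in this dyadic interval form a residue class modulo $s$. Hence there is an $a_0$ with the following property. For each $a\ge a_0$ there is a residue class modulo some $s\le\eta^2a$ on which
$$(1+\eta)a\le b(n)\le(1+2\eta)a.$$
Choose the least $a\ge a_0$ with $\beta^{2a}\le|\lambda|$. Then $\beta^{-2a}\le\beta^{-2a_0}+|\lambda|^{-1}$.

Consider $j$ with $0\le j<k-1-(1+2\eta)a$ and $|v_j|$ in this residue class. Lifetimes drop by at least one in each step, so
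$$\rho(v_{j+1})\ge k-j-1>b(|v_j|)\ge\rho(v_j1).$$
Thus $v_{j+1}$ is the main child of $v_j$, and $\rho(v_j1)=b(|v_j|)\ge(1+\eta)a$. It follows that
$$\psi(v_{j+1})\le d(v_j0)/|\lambda|\le2\beta^{2\eta a}\le2\beta^{2Ns}.$$
The number $l\le k$ of such $j$ satisfies $ls\ge k-1-(1+2\eta)a-s\ge k-1-(1+3\eta)a$. Hence $\psi(w,z)\le2^k\beta^{2N(k-1)}\beta^{-2a(N+3)}$, which proves (a).

(b) Suppose that the path contains a side step, and let $v\to v1$ be the last one. From there the leaf $z$ is reached by main steps, so $\rho(v1)\le k$ and $d(v0)\ge\beta^{2k}$. Thus
$$\psi(w,z)\le\psi(v1)\le(\lambda/d(v0))^{1/2}\le\lambda^{1/2}\beta^{-k}.$$
If there is no side step, then $\rho(w)=k$. So $w$ has a parent $v$, and $\rho(v1)\le k$. Both $d(v0)$ and $d(v1)$ are then at least $\beta^{2k}$, and $\lambda^{1/2}\beta^{-k}\ge1$.
\end{proof}

\begin{proposition}\label{prop:tree}
\begin{itemize}
\item[(a)] $\ell^2_0$ has a Riesz basis $(y_w)$ with $hy_w=d(w)y_w$, and $y_w\in\ell^2_s$ for all $s$.
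\item[(b)] Let $H_0$ be $\ell^2_0$ with the inner product that makes $(y_w)$ orthonormal, and let $t=h^{1/2}$ on $H_0$. Then $\|(1-u)x\|_{H_0}\le C\|tx\|_{H_0}$ for all $x\in H_0$.
\item[(c)] For $N\in\nz$ and $\lambda\notin\Sigma$ the resolvent of $h$ preserves $\ell^2_{2N}$, and
$$\|(h-\lambda)^{-1}\|_{\ell^2_{2N}\to\ell^2_{2N}}\le C_N\big(1+\dist(\lambda,\Sigma)^{-1}\big)^{N+6}.$$
\end{itemize}
\end{proposition}
\begin{proof}
We shall meet matrices whose entry at $(z,w)$ vanishes unless $z$ is reached from a twin $w'$ of $w$ by a path as above, and is then bounded by a number $\mu_k$ depending on the length $k$. For fixed $k$ there are at most $2$ such entries in a row and at most $2^{k+1}$ in a column. By Schur's test the norm on $\ell^2_s$ is at most
\begin{equation}\label{eq:schur}
\sum_k2^{1+k/2}\beta^{-sk}\mu_k.
\end{equation}

(a) The diagonal block of $h$ on a pair $(v0,v1)$ is
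$$h_v=\begin{pmatrix}d(v0)&0\\d(v1)&d(v1)\end{pmatrix}.$$
Its eigenvectors are $\big(1,\,d(v1)/(d(v0)-d(v1))\big)$ and $(0,1)$. Their entries have modulus at most $10$, by the estimate for $Q$ in the proof of Lemma \ref{lem:div}. On the twins of $w$ let $y_w$ be the eigenvector for $d(w)$; at the root put $y_o(o)=1$. Extend it by $y_w(z)=\tau(w',z)y_w(w')$, with $\lambda=d(w)$, to the descendants of the twins $w'$, and by zero elsewhere. Then $hy_w=d(w)y_w$, and by Lemma \ref{lem:div}
\begin{equation}\label{eq:y}
|y_w(z)|\le2000\,(\beta/2)^k\psi(w',z).
\end{equation}
Lemma \ref{lem:decay}(a) gives $y_w\in\ell^2_{2N}$ for every $N$. Let $G$ be the matrix with columns $y_w$, and let $G_0$ be its part with $k=0$. On $\ell^2_0$ we have $\|G_0^{\pm1}\|\le11$, while \eqref{eq:schur} gives $\|G-G_0\|\le4000\beta<1/11$. So $G$ is bounded and invertible.

(b) At a non-leaf $v$,
$$((1-u)x)(v)=-\frac{(hx)(v1)}{\kappa\,d(v1)}.$$
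This part of $(1-u)x$ is bounded by $C\|hx\|\le C'\|tx\|$. On the leaves, $(1-u)x$ equals $x$. For a leaf $z$, \eqref{eq:y} and Lemma \ref{lem:decay}(b) give $|y_w(z)|\le2000\cdot2^{-k}d(w)^{1/2}$. By \eqref{eq:schur}, the restriction of $x=\sum_w\xi_wy_w$ to the leaves has norm at most $C\big(\sum_wd(w)|\xi_w|^2\big)^{1/2}=C\|tx\|_{H_0}$.

(c) Let $\delta=\dist(\lambda,\Sigma)$; note that $\delta\le|\lambda|$. We solve $(h-\lambda)x=\mathbf 1_{\{w\}}$ by inverting the diagonal block on the twins of $w$ and extending with the factors $\tau$, as in (a). The entries of the inverse block are at most $2(1+\delta^{-1})^2$. By Lemmas \ref{lem:div} and \ref{lem:decay}(a), the matrix with these columns satisfies our assumption with
$$\mu_k=C_N(1+\delta^{-1})^{N+6}\beta^{k}\beta^{2Nk}.$$
By \eqref{eq:schur} it has the asserted bound on $\ell^2_0$ and on $\ell^2_{2N}$. It is a right inverse of $h-\lambda$, which is invertible on $\ell^2_0$ by (a).
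\end{proof}

From now on we replace the tree by countably many disjoint copies of it. Proposition \ref{prop:tree} and \eqref{eq:u} remain valid, and each label is now an eigenvalue of infinite multiplicity. The operator $t$ is injective, but its range is not closed.

\subsection{The algebra}

Fix $N\in\nz$ and $0<\alpha\le2$. Let $V=\ell^2_{2N}$, and let $W=tV$ with the norm $\|tx\|_W=\|x\|_V$. Both Hilbert spaces are densely and continuously embedded in $H_0$. We use the standard properties of the real interpolation spaces $(\cdot,\cdot)_{\theta,q}$, see \cite{BL}.

\begin{lemma}\label{lem:iso}
Let $0<\theta<1$, $1<q<\infty$ and $3K\beta^{2N\theta-1}<1$. Then $t:(H_0,V)_{\theta,q}\to(H_0,W)_{\theta,q}$ is an isomorphism.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:tree}(b) there is a bounded operator $c$ on $H_0$ with $ct=1-u$. This identity shows that $c:W\to V$ is bounded. So $c$ maps $(H_0,W)_{\theta,q}$ to $(H_0,V)_{\theta,q}$. By \eqref{eq:u} and interpolation, $u$ has norm less than $1$ on $(\ell^2_0,V)_{\theta,q}$. Hence $ct$ is invertible there, and $t$ is bounded below. Its range contains the dense subspace $W$.
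\end{proof}

Put $\calH=H_0\oplus H_0$, $\calV=V\oplus W$ and $\Xi=\{\zeta\in\rz\mid\zeta^2\in\Sigma\}$. Let $\mathcal F$ be the algebra of $2\times2$-matrix functions $f$, holomorphic near $\Xi$, whose diagonal entries are even and whose other entries are odd. It is closed under $f\mapsto f(\bar\zeta)^*$. A matrix over $\mathcal F$ that is pointwise invertible on $\Xi$ is invertible over $\mathcal F$. The spectral theorem defines a $*$-representation $f\mapsto f(t)$ on $\calH$.

\begin{lemma}\label{lem:calc}
If $f\in\mathcal F$ is holomorphic and bounded by $M$ on the $\eps$-neighborhood of $\Xi$, where $0<\eps\le1$, then $\|f(t)\|_{\calV\to\calV}\le CM\eps^{-2N-13}$.
\end{lemma}
\begin{proof}
Define $\tilde f$ by
$$\tilde f(\zeta^2)=\begin{pmatrix}f_{11}(\zeta)&\zeta f_{12}(\zeta)\\ \zeta^{-1}f_{21}(\zeta)&f_{22}(\zeta)\end{pmatrix}.$$
This function is holomorphic on the $\eps^2$-neighborhood of $\Sigma$. It is bounded there by $CM/\eps$, by Schwarz' lemma at $0\in\Xi$. Moreover $f(t)\diag(1,t)=\diag(1,t)\tilde f(h)$, and $\diag(1,t):V\oplus V\to\calV$ is unitary. So it suffices to estimate $\tilde f(h)$ on $V\oplus V$.

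In a square grid of mesh $\eps^2/10$, take the union of the closed squares that meet the $\eps^2/2$-neighborhood of $\Sigma$. Since $\Sigma\subset[0,2]$, there are $O(\eps^{-2})$ such squares. The boundary of the union has length $O(1)$ and distance at least $\eps^2/2$ from $\Sigma$. Cauchy's formula over this boundary and Proposition \ref{prop:tree}(c) give the claim.
\end{proof}

We now transfer these operators to Lebesgue spaces. The space $\calV$ is the domain of a self-adjoint operator $\Lambda\ge1$ in $\calH$. Let $\calH_j$, $j\ge0$, be its spectral subspace for $[2^j,2^{j+1})$. For $1<q<\infty$ put $\theta_q=\alpha(1/2-1/q)$ and
$$Z_q=\Big\{(x_j)\in\prod_j\calH_j\;\Big|\;\sum_j2^{j\theta_qq}\|x_j\|^q<\infty\Big\}.$$
Then $Z_2=\calH$, and $Z_{q'}$ is the antidual of $Z_q$. For $q>2$ we have $0<\theta_q<1$, and the interpolation formula for weighted sequence spaces \cite[Theorem 5.6.1]{BL} gives $Z_q=(\calH,\calV)_{\theta_q,q}$. Thus every $f(t)$ is bounded on $Z_q$: for $q\ge2$ by interpolation, and for $q<2$ by duality.

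Let the interval $\Omega$ be the disjoint union of intervals $\Omega_j$ of length $2^{-\alpha j}$. Define an isometry $J:\calH\to L_2(\Omega)$ by mapping an orthonormal basis of each $\calH_j$ to distinct $L_2$-normalized Rademacher functions on $\Omega_j$. By Khintchine's inequality, $\|Jx\|_{L_q}$ is comparable to $2^{j\theta_q}\|x\|$ for $x\in\calH_j$, uniformly in $j$. So $J:Z_q\to L_q(\Omega)$ is bounded for all $q$. By duality $J^*:L_q(\Omega)\to Z_q$ is bounded. We have $J^*J=1$, and the projection $1-JJ^*$ has infinite rank.

The data of our algebra are the integers $n\ge0$, with $X_q(n)=L_q(\Omega)^n$. The space $L^0(n_0,n_1)$ consists of the operators
\begin{equation}\label{eq:alg}
Jf(t)J^*+a\,(1-JJ^*),
\end{equation}
where $f$ and $a$ are $n_1\times n_0$-matrices over $\mathcal F$ and $\cz$, respectively. We denote this algebra by $L^\star(N,\alpha,\beta)$. It is closed under adjoints.

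\begin{proposition}\label{prop:alg}
The algebra $L^\star(N,\alpha,\beta)$ has the following properties.
\begin{itemize}
\item[(a)] It has the Fredholm property on every $L_q$; in particular, it is of Hilbert type.
\item[(b)] It has growth order $1+(2N+13)|\theta_q|$ on $L_q$.
\item[(c)] If $3K\beta^{2N|\theta_p|-1}<1$, then $T^\star$ contains a non-elliptic operator that is bijective on $L_p$.
\end{itemize}
\end{proposition}
\begin{proof}
By taking adjoints we may assume $p,q\ge2$.

(a) Let \eqref{eq:alg} be Fredholm on $L_q$. Then $a$ is invertible, so $n_0=n_1$, and $f(t)$ is Fredholm on $Z_q^{n_0}$. The eigenvectors $y_w$ lie in $V\cap W$. With $\zeta=d(w)^{1/2}$ we have $f(t)(\xi\otimes y_w)=f(\zeta)\xi\otimes y_w$ for $\xi\in\cz^{2n_0}$. So each eigenvalue of $f(\zeta)$ is an eigenvalue of infinite multiplicity of $f(t)$ on $Z_q^{n_0}$.

These $\zeta$ are dense in $\Xi\cap[0,\infty)$, and $f(-\zeta)$ is similar to $f(\zeta)$. Eigenvalues of matrices vary continuously, and the essential spectrum is closed. Hence it contains the eigenvalues of $f(\zeta)$ for all $\zeta\in\Xi$. Thus $f$ is invertible on $\Xi$, and \eqref{eq:alg} has an inverse of the same form.

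(b) If \eqref{eq:alg} is self-adjoint, then $a$ is hermitian and $f$ is hermitian on $\Xi$. Since $f$ is Lipschitz near $\Xi$, there is a $c>0$ such that, for small $\lambda>0$, the function $(f-i\lambda)^{-1}$ is holomorphic and bounded by $2/\lambda$ on the $c\lambda$-neighborhood of $\Xi$. By Lemma \ref{lem:calc}, $(f(t)-i\lambda)^{-1}$ is $O(\lambda^{-2N-14})$ on $\calV^{n_0}$. It is $O(\lambda^{-1})$ on $\calH^{n_0}$, and $(a-i\lambda)^{-1}=O(\lambda^{-1})$. Now interpolate.

(c) Let
$$P_0=J\begin{pmatrix}1&0\\0&0\end{pmatrix}J^*,\qquad P_1=J\begin{pmatrix}0&0\\0&1\end{pmatrix}J^*,\qquad A=J\begin{pmatrix}0&0\\t&0\end{pmatrix}J^*.$$
On $L_p$, the operator $A\in T^0(P_0,P_1)$ is equivalent to the isomorphism of Lemma \ref{lem:iso} with $\theta=\theta_p$ and $q=p$. On $L_2$ it is equivalent to $t:H_0\to H_0$, whose range is not closed. So $A$ is not elliptic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
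We start with (b). Fix $\alpha=2$ and $\beta<1/(3K)$. Take the direct sum of the algebras $L^\star(N,2,\beta)$, $N\in\nz$. Its data are the finitely supported sequences $(n_N)$, and its operators are block diagonal. It has the Fredholm property on every $L_q$. Given $p\ne2$, Proposition \ref{prop:alg}(c) applies to any $N$ with $N|\theta_p|\ge1$. For $p=2$ the Fredholm property of $T^\star$ is Seiler's theorem.

For $r=2$, part (a) follows from this example. Let $r\ne2$ and put
$$\alpha=\frac{m-1}{(2N+13)\,|1/r-1/2|}.$$
Then $1+(2N+13)|\theta_r|=m$. As $N\to\infty$, we have $\alpha\to0$ and
$$2N|\theta_p|\longrightarrow\frac{(m-1)\,|1/p-1/2|}{|1/r-1/2|}>1.$$
Fix $N$ with $\alpha\le2$ and $2N|\theta_p|>1$. Since $K$ is an absolute constant, we can then choose $\beta$ with $3K\beta^{2N|\theta_p|-1}<1$. Now apply Proposition \ref{prop:alg}.
\end{proof}

\begin{remark}
Localizability cannot be dropped from Theorem \ref{thm:strat}, since $L^\star(N,\alpha,\beta)$ is stratified. As symbols of \eqref{eq:alg} take $a$, $f_{11}(0)$, $f_{22}(0)$ and $f|_{\Xi\cap(0,\infty)}$, in this order. For $e_1,\dots,e_4$ take $1-JJ^*$, $P_0$, $P_1$ and $A^*A$. The only point to check is (S2) for $\ell=4$. The ideal $J_4$ contains the operators given by $f\zeta^4/(\zeta^4+\eps)$, and these functions tend to $f$ uniformly on $\Xi$ if $f(0)=0$.
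\end{remark}

\section{$SG$-operators, conic singularities, and boundary value problems}\label{sec:5}

We consider the zero order operators of the three calculi in \cite[Sections 4--6]{Se12}. As recalled there, each is a $\sigma$-algebra of Hilbert type. We verify that each is stratified and that its realizations $X_p$ are localizable.

For the last symbol $\sigma_n$, condition (S1) is just ellipticity. If $R\in I_n$, then $R^*R-\mu$ is elliptic for all $\mu\ne0$. So $R$ is compact on $H$, hence on every $X_p$, and the same holds for $R^*$. Thus $\omega_k=1$ is admissible for $\ell=n$.

\subsection{$SG$-pseudodifferential operators}

The classical $SG$-operators of order $(0,0)$ have symbols in $S^0_{1,0}$, so they act on $X_p=L_p(\rz^d,\cz^N)$. We regard their three principal symbols as a single matrix-valued symbol on the disjoint union of the three base spaces. Then $n=1$, and (S2) holds with $e_1$ the identity on scalar functions.

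\subsection{Manifolds with conic singularities}

Let $\mathbb B$ be a compact manifold with boundary, with collar coordinates $(t,x)$. We use a density equal to $t^{-1}dt\,dx$ near the boundary and put $X_p=L_p(\mathbb B,E)$. This corresponds to the weight line $\mathrm{Re}\,z=0$; other weights are reached by conjugation with powers of a boundary defining function. The zero order cone operators for this weight are bounded on $X_p$, see \cite{ScSe}.

Here $\sigma_1$ is the symbol on the compressed co-sphere bundle and $\sigma_2$ is the conormal symbol. Every smooth bundle morphism occurs as $\sigma_1$, which gives (S1) for $\ell=1$. Since every vector bundle is a summand of a trivial one, (S2) holds with $e_1$ the identity on scalar functions.

The points $y\in Y_1$ over the interior of $\mathbb B$ are dense. For such a $y$ let $\omega_k$ be multiplication by a real $\varphi\in C_c^\infty(\operatorname{int}\mathbb B)$ that equals $1$ at the base point of $y$. If $R\in I_1$, then $R\varphi$ and $\varphi R^*$ lie in $I_2$ and are compact.

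For $R\in I_1$, the conormal symbol $\sigma_2(R)(i\xi)$ is a parameter-dependent operator of order $-1$. It is therefore a continuous function of $\xi\in\rz$ with values in the compact operators on $L_2(\partial\mathbb B)$, and it vanishes at infinity. Let $\Pi$ be the orthogonal projection onto the constants, and let $e_2$ be a self-adjoint smoothing Mellin operator with conormal symbol $\exp(z^2)\Pi$. The symbols of $J_2$ include all functions $q(\xi)\exp(-3\xi^2)F$, with $q$ a polynomial and $F$ smoothing of finite rank. Their span is uniformly dense, so (S2) holds for $\ell=2$.

\subsection{Boundary value problems}

Let $M$ be a compact manifold with boundary. In the normalization of \cite{Se12}, the operators of order and type $0$ in Boutet de Monvel's algebra act on $L_2(M,E)\oplus L_2(\partial M,F)$. By \cite{Gr} they are bounded on
$$X_p=L_p(M,E)\oplus B^{1/2-1/p}_{pp}(\partial M,F).$$
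Let $\sigma_1$ be the homogeneous principal symbol and $\sigma_2$ the boundary symbol. The transmission condition is preserved under inversion, which gives (S1) for $\ell=1$. We choose $e_1$ and $\omega_k=\varphi$ as for the cone algebra.

Let $e_2$ be the identity for the datum $(E,F)=(0,\cz)$. If $R\in I_1$, then $\sigma_2(R)$ has no pseudodifferential part in the normal direction. Its singular Green entry has a kernel that is rapidly decreasing on $\overline{\rz}_+\times\overline{\rz}_+$ and smooth in $y\in S^*\partial M$. Expansion in Laguerre functions approximates this entry uniformly by finite sums of products of a Poisson symbol and a trace symbol. These products, like the other three entries, are symbols of operators that factor through a bundle over $\partial M$. Such operators belong to $J_2$, so (S2) holds for $\ell=2$.

\begin{theorem}
In each of the three calculi, the following statements are equivalent for arbitrary projections $P_0,P_1$ and $A\in T^0(P_0,P_1)$:
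\begin{itemize}
\item[(a)] $A$ is elliptic.
\item[(b)] $A:P_0X_p\to P_1X_p$ is a Fredholm operator for some $1<p<\infty$.
\item[(c)] All restricted principal symbols \eqref{eq:restr} are bijective.
\end{itemize}
In this case $\mathrm{(b)}$ holds for every $1<p<\infty$. If $A$ is bijective for one $p$, then it is bijective for all $p$, and its inverse belongs to $T^0(P_1,P_0)$.
\end{theorem}
\begin{proof}
Statement (a) implies (b) for every $p$. The converse follows from Lemma \ref{lem:scale}(b) and Theorem \ref{thm:strat}. A parametrix inverts the restricted symbols, and (c) implies (a) by Lemma \ref{lem:delta}; this equivalence is \cite[Theorem 3.12]{Se12}.

In all three calculi the smoothing operators map each $X_p$ into every $X_q$. So the kernels of an elliptic $A$ and of $A^*$, taken in the projected spaces, do not depend on $p$. Bijectivity for one $p$ therefore implies bijectivity for all $p$. For $p=2$ the inverse lies in $T^0(P_1,P_0)$ by the spectral invariance proved for these calculi in \cite[Sections 4--6]{Se12}.
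\end{proof}

\end{document}
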